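# Clustering Two Gaussians with Unknown Covariance Is as Hard as Lattice Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the clustering of $n$ observations from a mixture of two Gaussians in $\mathbb R^p$ with a common unknown covariance. Let $\Delta$ be the Mahalanobis separation and let $m=n-p$. Throughout the range $1\le m\le cn/\log n$, clustering is statistically possible once $m\log\Delta$ is of order $n$, and possible in polynomial time once $m\log\Delta$ is of order $n^2$. We show, by a reduction from learning with errors and hence from worst-case lattice problems, that the exponent 2 is optimal. Thus there are sample sizes at which a polynomial separation suffices statistically, while every efficient method needs a separation of $\exp(p^{1-o(1)})$ to beat random guessing by a fixed margin. The exponent of the optimal running time between the two thresholds is also determined. The results are applied to high-dimensional clustering with factor covariance and to noisy phase retrieval.

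## 1. Introduction

Spectral methods are a standard tool for clustering in high dimensions. Consider the two-class model

$$Y_i=l_i\mu+Z_i,\qquad l_i\in\{-1,1\},\qquad Z_i\overset{iid}{\sim}N(0,\Sigma),\qquad i=1,\dots,n, \tag{1.1}$$

in $\mathbb R^p$. For $\Sigma=I_p$ and $p\ge n$, Cai and Zhang (2018) showed that the leading singular vector clusters the data at the smallest possible order of signal strength, $\|\mu\|\asymp(p/n)^{1/4}$. In that model, requiring an efficient algorithm costs nothing. They left the case of unknown $\Sigma$ as an open problem.

That case appears to be very different. Davis, Díaz and Wang (2021) showed that an integer program clusters optimally with a nearly linear number of observations. Their efficient method needs about $p^2$ observations, and they conjectured a gap between the statistical and computational limits. Sum-of-squares and low-degree lower bounds support the conjecture (Ghosh et al., 2020; Mao and Wein, 2021).

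However, those bounds hold even when the separation is infinite, and there they give the wrong prediction: lattice reduction then succeeds with $n=p+1$ (Zadik et al., 2022; Diakonikolas and Kane, 2022). The lattice method tolerates only exponentially small noise. This leaves two questions. Can a gap for two components be derived from a standard complexity assumption? Is an exponential separation really needed by efficient algorithms?

We answer both affirmatively when $n$ is close to $p$. Write $m=n-p$ and $\Delta^2=\mu^\top\Sigma^{-1}\mu$. For $1\le m\le cn/\log n$, the difficulty of the problem is governed by $m\log\Delta$.

| Signal strength | Status |
|---|---|
| $m\log\Delta\le cn$ | statistically impossible |
| $m\log\Delta\ge2n$ | exact recovery is statistically possible |
| $m\log\Delta=n^{1+\gamma}$, $0<\gamma<1$ | the optimal running time is $\exp(n^{1-\gamma+o(1)})$ |
| $m\log\Delta\ge Cn^2$ | exact recovery in polynomial time |

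The main contribution is the lower bound in the third row. It applies to all algorithms and rests on the hardness of learning with errors (LWE). Two further problems are treated in detail.

1. *High-dimensional clustering.* For $p\ge n$ and a factor covariance, the same gap appears. It appears even when the SVD recovers the relevant singular subspace to exponentially small error.
2. *Phase retrieval.* With Gaussian measurements and $n$ slightly larger than $p$, accurate recovery obeys the same computational threshold.

Our lower bounds do not reach $n=(1+c)p$. The conjecture of Davis, Díaz and Wang for all $n\ll p^2$ therefore remains open.

Section 2 gives the upper and lower bounds and compares them with earlier work. Sections 3 and 4 contain the two applications. Section 5 discusses the restriction on $n$, and all proofs are in Section 6.

## 2. Statistical and Computational Thresholds

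### 2.1. Notation and Definitions

Logarithms are natural and asymptotics are as $n\to\infty$. We write $b\circ v$ for the entrywise product and $\Pi_H$ for the projection onto the row space of $H$. A standard Gaussian matrix has independent $N(0,1)$ entries. The data matrix $Y\in\mathbb R^{n\times p}$ has rows $Y_i^\top$. The misclassification rate is

$$\mathcal M(\hat l,l)=\frac1n\min_{s=\pm1}\#\{i:l_i\ne s\hat l_i\}\in[0,1/2].$$

For $2\le\Delta\le e^{n^2}$, let $\Theta_\Delta$ be the set of $(l,\mu,\Sigma)$ with $\mu^\top\Sigma^{-1}\mu\ge\Delta^2$, and put

$$\mathcal R_\Delta(\hat l)=\sup_{\Theta_\Delta}\mathbb E\,\mathcal M(\hat l,l).$$

Algorithms are randomized circuits that read the data to polynomially many bits, and running time means circuit size. So that this precision suffices, we also require $\|\mu\|,\|\Sigma\|,\|\Sigma^{-1}\|\le e^{n^3}$ in $\Theta_\Delta$. We describe samplers in exact arithmetic. With polynomially many bits, they produce the rounded data up to total variation error $o(1)$.

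Let $q\ge k^3$ be prime, and let $\chi$ be the discrete Gaussian law on $\mathbb Z$ with $\chi(j)\propto e^{-\pi j^2/k^2}$. The problem $\mathrm{LWE}(k,q)$ is to distinguish

$$(B,\;Bs+e \bmod q)\quad\text{from}\quad(B,u).$$

Here $B\in\mathbb Z_q^{t\times k}$ and $u\in\mathbb Z_q^t$ are uniform, $t$ is polynomial in $k$, and $s,e$ have independent entries with law $\chi$. The problem is *hard for time $T$* if all algorithms with that running time have advantage $k^{-\omega(1)}$. We use three assumptions of increasing strength.

- **(A1)** $\mathrm{LWE}(k,q)$ is hard for polynomial time when $q\le k^{O(1)}$.
- **(A2)** For every $\delta>0$, it is hard for polynomial time when $\log q\le k^{1-\delta}$.
- **(A3)** For all $\gamma,\delta>0$ with $\gamma+\delta<1$, it is hard for time $\exp(k^{1-\gamma-\delta})$ when $\log q\le k^\gamma$.

A distinguisher with inverse-polynomial advantage gives, with polynomial overhead, a quantum algorithm that approximates the length of the shortest vector of *every* $k$-dimensional lattice within a factor $q\cdot\mathrm{poly}(k)$ (Regev, 2009; Applebaum et al., 2009; Peikert, Regev and Stephens-Davidowitz, 2017). Each assumption thus follows from a worst-case assumption about lattices. Assumptions (A1) and (A2) are standard in cryptography. Assumption (A3) says that the running-time exponent of known lattice reduction algorithms is optimal.

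### 2.2. Upper Bounds and Lower Bounds

The first two theorems are elementary and serve to locate the gap.

**Theorem 1 (Upper bounds).** *Let $1\le m\le n-3$. In each of the following cases, $l$ can be recovered up to sign with probability $1-o(1)$, uniformly over $\Theta_\Delta$.*

*(a) If $m\log\Delta\ge n+7m\log n$, by exhaustive search.*

*(b) If $2\le\beta\le n$ and $m\log\Delta\ge Cn\{\log n+(n/\beta)\log\beta\}$, in time $2^{O(\beta)}\mathrm{poly}(n)$. Here $C$ is an absolute constant.*

Taking $\beta=2$ gives polynomial time when $m\log\Delta\ge C'n^2$. Taking $\beta\asymp n^{1-\gamma}\log n$ gives time $\exp\{O(n^{1-\gamma}\log n)\}$ when $m\log\Delta\ge n^{1+\gamma}$.

For the rest of this section, fix $\eta\in(0,1/2)$, put $c=\eta^2/250$, and assume

$$1\le m\le cn/\log n. \tag{2.1}$$

**Theorem 2 (Statistical lower bound).** *If $m\log\Delta\le cn$, then every estimator satisfies $\mathcal R_\Delta(\hat l)\ge1/2-\eta$ for large $n$.*

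The next theorem is the main result.

**Theorem 3 (Reduction from LWE).** *Let $k=\lfloor n/\log^2n\rfloor$, and let $q\ge k^3$ be a prime with*

$$\frac{m\log\Delta\cdot\log n}{cn}\le\log q\le n^3. \tag{2.2}$$

*Suppose $n$ is large and an estimator with running time $T$ satisfies $\mathcal R_\Delta(\hat l)\le1/2-\eta$. Then $\mathrm{LWE}(k,q)$ can be distinguished with advantage $\eta/(3n)$ in time $T+\mathrm{poly}(n)$, from at most $n$ samples.*

**Corollary 1 (Computational lower bounds).** *Under (2.1), $\liminf_n\mathcal R_\Delta(\hat l)\ge1/2-\eta$ in each of the following cases, where $\varepsilon>0$ and $0<\gamma<1$ are fixed.*

1. *(A1) holds, $m\log\Delta=O(n)$, and $\hat l$ runs in polynomial time.*
2. *(A2) holds, $m\log\Delta\le n^{2-\varepsilon}$, and $\hat l$ runs in polynomial time.*
3. *(A3) holds, $m\log\Delta\le n^{1+\gamma}$, and $\hat l$ runs in time $\exp(n^{1-\gamma-\varepsilon})$.*

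Parts 2 and 3 match the exponents in Theorem 1(b).

**Remark 1.** Take $m=\lfloor cn/\log n\rfloor$. Exhaustive search recovers all labels when $\Delta=n^{3/c}$. Under (A1), no polynomial separation allows an efficient method to improve on random guessing by more than $\eta$. Under (A2), even $\Delta=\exp(n^{1-\varepsilon})$ does not allow it.

**Remark 2.** At $n=p+1$, the statistical threshold is $\log\Delta\asymp p$ and the computational threshold is $\log\Delta=p^{2-o(1)}$. The extreme sensitivity of the lattice method to noise is therefore shared by every efficient method.

**Remark 3.** In the hard instances, $\mu$ is a fixed coordinate vector. The lower bounds hold even if $\mu$ is known.

### 2.3. Comparisons with Earlier Hardness Results

Bruna et al. (2021) derived the hardness of learning Gaussian mixtures from lattice problems, using about $\sqrt p$ components. Gupte, Vafa and Vaikuntanathan (2022) reduced this number to a power of $\log p$ under stronger assumptions. These results allow any polynomial sample size, but they need a growing number of components. To our knowledge, Theorem 3 is the first such result for two components. For many isotropic components, Even, Giraud and Verzelen (2024) give low-degree evidence of a different gap.

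The proof uses the *lossy mode* idea of Peikert and Waters (2008) and Goldwasser et al. (2010). A random matrix is replaced by an indistinguishable one that destroys information. The closest use is by Micciancio and Peikert (2013), who proved that LWE with binary errors is hard with $k(1+\Omega(1/\log k))$ samples. Our restriction (2.1) has the same origin as theirs.

Two other ingredients have precedents. Placing residues in the fractional parts of Gaussian variables appears in Gupte, Vafa and Vaikuntanathan (2022) and in Vafa and Vaikuntanathan (2025). Reading residues as digits appears in work on subset sum (Lyubashevsky, Palacio and Segev, 2010). We combine these ideas into a lossy version of a real Gaussian matrix at arbitrary precision, and embed it in statistical models that involve no modular arithmetic.

Theorem 1(b) extends the argument of Zadik et al. (2022), which goes back to Lagarias and Odlyzko (1985), to general $m$ and $\beta$.

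## 3. High-dimensional Clustering

When $p\ge n$, some structure on $\Sigma$ is necessary. A common choice is the factor model

$$\Sigma=I_p+LL^\top,\qquad L\in\mathbb R^{p\times r},\qquad\mathrm{dist}(\mu,\mathrm{range}\,L)\ge\Delta, \tag{3.1}$$

with $L$ unknown. In this section $m=n-r-1$.

**Corollary 2.** *Let $n\le p\le n^{O(1)}$. For the class (3.1), Theorem 1 holds with $\Delta/p$ in place of $\Delta$, and Corollary 1 holds as stated.*

In the hard instances, the data are a matrix of rank $r+1$ plus standard Gaussian noise. The smallest nonzero singular value of that matrix is at least $\Delta/\mathrm{poly}(n)$ with high probability. Wedin's theorem, or the bounds of Cai and Zhang (2018), then show that the SVD recovers its column space within $\sin\Theta$ distance $\mathrm{poly}(n)/\Delta$. That space contains $l$. The difficulty lies in finding the sign vector inside an accurately known subspace, so no sharper perturbation bound can remove it.

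## 4. Phase Retrieval

Let $A\in\mathbb R^{n\times p}$ be standard Gaussian, and let $w\sim N(0,I_p/p)$ and $z\sim N(0,I_n)$, all independent. One observes $A$ and

$$b=|Aw+\sigma z|,$$

where the modulus is entrywise. Put $m=n-p$, $\Delta=1/\sigma$ and $\rho(\hat w,w)=\min_{s=\pm1}\|w-s\hat w\|$.

Without noise, recovery is statistically possible for $n/p>1$, while message passing needs $n/p>1.13$ approximately (Barbier et al., 2019). Lattice methods succeed at $n=p+1$ when the noise is zero or exponentially small (Andoni et al., 2017; Song, Zadik and Bruna, 2021).

**Theorem 4.**

*(a) Under condition (a) or (b) of Theorem 1, the corresponding running time suffices to achieve $\rho(\hat w,w)\le n^2\sigma$ with probability $1-o(1)$.*

*(b) Let $c=10^{-4}$ and $\sigma\le c$, and assume (2.1). In each of the three cases of Corollary 1, with $\hat w$ in place of $\hat l$, we have $\liminf_n\mathbb E\,\rho(\hat w,w)\ge10^{-5}$.*

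For example, take $m=\lfloor cn/\log n\rfloor$ and $\sigma=n^{-C}$ with $C$ large. Then $w$ can be estimated with error $n^{2-C}$. Under (A1), the error of every polynomial-time estimator stays bounded away from zero.

## 5. Discussions

For $n-p\le cp/\log p$, we have found the statistical threshold up to constants, and the computational threshold and optimal running time up to factors $n^{o(1)}$ in $m\log\Delta$ and in the logarithm of the time.

The restriction on $n$ has a simple source. Each of the $m$ surplus observations gives one real linear equation in the labels. Our construction hides almost all digits of that equation, but it reveals $O(\log n)$ leading bits. Once $m$ is a large multiple of $n/\log n$, these bits determine the labels. A lower bound for larger $n$ must show that even the leading bits cannot be used efficiently, and we do not know how to deduce this from LWE.

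## 6. Proofs

### 6.1. Technical Tools

Let $h\le n/2$ and $q\ge2$ be integers, let $0<\sigma<1$, and let $b\in[n^{-2},n]^n$. Put

$$d=\lceil\log(1/\sigma)/\log q\rceil,\qquad N=n^6.$$

Let $F\in\{0,\dots,q-1\}^{dh\times n}$ have $h\times n$ blocks $F_1,\dots,F_d$. Independently of $F$, draw a standard Gaussian $h\times n$ matrix $g$ and an $h\times n$ matrix $U$ with independent uniform entries in $[0,1)$. Define

$$J_{ij}=\lfloor Nb_jg_{ij}\rfloor,\qquad H_{ij}=\frac1{Nb_j}\Big(J_{ij}+\sum_{a=1}^dq^{-a}(F_a)_{ij}+q^{-d}U_{ij}\Big). \tag{6.1}$$

The matrix $H$ has a density, so it has rank $h$ almost surely.

**Lemma 1 (Lossy Gaussian matrices).**

*(i) If $F$ is uniform, the law of $H$ is within total variation distance $n^{-2}$ of the standard Gaussian law.*

*(ii) Suppose $F\equiv BS+E\pmod q$, where $B\in\{0,\dots,q-1\}^{dh\times k}$, $0\le k\le n$, and $S,E$ are integer matrices with entries at most $n^2$ in absolute value. With probability $1-o(1)$ over $g$, the cube $\{-1,1\}^n$ can be partitioned into at most*

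$$\exp\{30(k+dh)\log n\}$$

*classes such that $\|\Pi_H(b\circ(l-l'))\|\le\sigma$ whenever $l$ and $l'$ are in the same class.*

*Proof.* (i) The last two terms in the parentheses of (6.1) sum to a uniform variable on $[0,1)$, independent of $J$. So the density of $Nb_jH_{ij}$ is obtained from the $N(0,N^2b_j^2)$ density $f$ by averaging over unit intervals. Its $L^1$ distance from $f$ is at most $\int|f'|\le1/(Nb_j)\le n^{-4}$. Sum over the at most $n^2$ independent entries.

(ii) For every $F$ we have $|H_{ij}-g_{ij}|\le n^{-4}$. Hence $\sigma_{\min}(H)\ge1$ and $\max|g_{ij}|\le n$ with probability $1-o(1)$. We work on this event.

Write $F=BS+E-qK$ over the integers. The entries of $K$ are at most $2n^3$ in absolute value. Place $l$ and $l'$ in the same class if the integer vector

$$(Jl,\;Sl,\;El,\;Kl)$$

takes the same value at both. This vector has $h+k+2dh$ coordinates, each at most $2n^9$ in absolute value. So there are at most $n^{10(k+3dh)}$ classes.

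Within a class, both $Jl$ and $Fl=B(Sl)+El-q(Kl)$ are constant. Therefore

$$\|H(b\circ(l-l'))\|=N^{-1}q^{-d}\|U(l-l')\|\le2n^{3/2}\sigma/N\le\sigma.$$

Finally, $\|\Pi_Hv\|\le\|Hv\|/\sigma_{\min}(H)$ for every $v$. ∎

Write $I$ for mutual information and $\mathrm{ent}(t)=-t\log t-(1-t)\log(1-t)$.

**Lemma 2 (Information bounds).** *Let $l$ be uniform on $\{-1,1\}^n$.*

*(i) Every estimator $\hat l$ based on a random element $W$ satisfies*

$$I(l;W)\ge n\{\log2-\mathrm{ent}(\mathbb E\,\mathcal M(\hat l,l))\}-\log2.$$

*(ii) Let $\omega$ be independent of $l$, and let $W$ have conditional law $P^\omega_l$. Suppose that, with probability $1-o(1)$ over $\omega$, the cube has a partition into at most $e^D$ classes within which $\mathrm{KL}(P_l^\omega\|P^\omega_{l'})\le1$. Then $I(l;W\mid\omega)\le D+1+o(n)$.*

*Proof.* (i) Given $\hat l$, the vector $l$ is determined by the optimal sign $s$ and the $n$ error indicators. By subadditivity and concavity, their entropy is at most $\log2+n\,\mathrm{ent}(\mathbb E\mathcal M)$.

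(ii) Fix an $\omega$ for which the partition exists. The class of $l$ has entropy at most $D$. Given the class, the information is at most the mean divergence from $P^\omega_l$ to the law at a fixed representative, which is at most 1. For every other $\omega$, the information is at most $n\log2$. ∎

### 6.2. Proofs of the Lower Bounds for Clustering

Put $h=m+1$, $\sigma=1/\Delta$ and $b=(1,\dots,1)$. Given $F$, generate data as follows.

1. Form $H$ by (6.1). Its kernel has dimension $p-1$.
2. Let $Q\in\mathbb R^{n\times(p-1)}$ be a uniformly random orthonormal basis of $\ker H$. Let $\Gamma$ be an independent standard Gaussian $n\times(p-1)$ matrix. Set $G=Q(\Gamma^\top\Gamma)^{1/2}$.
3. Independently draw $l$ uniformly, $z\sim N(0,I_n)$ and $\xi\sim N(0,n^4I_{p-1})$. Output

$$Y=[\,G,\;\;l+\sigma z+G\xi\,]. \tag{6.2}$$

**Uniform $F$.** By Lemma 1(i), we may take $H$ to be standard Gaussian, at total variation cost $o(1)$. Then $Q$ is uniform among orthonormal frames. By the polar decomposition of a Gaussian matrix, $G$ is standard Gaussian. It is independent of $(l,z,\xi)$.

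Given $(l,\xi)$, the rows of $Y$ therefore follow (1.1) with

$$\mu=e_p,\qquad\Sigma=\begin{pmatrix}I_{p-1}&\xi\\ \xi^\top&\|\xi\|^2+\sigma^2\end{pmatrix},\qquad\mu^\top\Sigma^{-1}\mu=\sigma^{-2}.$$

These parameters lie in $\Theta_\Delta$ with probability $1-o(1)$. Hence

$$\mathbb E\,\mathcal M(\hat l(Y),l)\le\mathcal R_\Delta(\hat l)+o(1). \tag{6.3}$$

**Lossy $F$.** Suppose that $F$ has the form in Lemma 1(ii) with probability $1-o(1)$. Let $\omega$ collect all randomness used to generate $F$, $H$ and $G$. Given $(\omega,l)$, the last column of $Y$ has law $N(l,\Omega)$, where

$$\Omega=\sigma^2I_n+n^4GG^\top.$$

With probability $1-o(1)$, we have $\sigma_{\min}(G)=\sigma_{\min}(\Gamma)\ge1/n$ (Edelman, 1988). Then $\Omega$ equals $\sigma^2I$ on the row space of $H$ and is at least $n^2I$ on $\ker H$. For $l,l'$ in the same class of Lemma 1(ii),

$$\mathrm{KL}\big(N(l,\Omega)\,\|\,N(l',\Omega)\big)\le\frac12\Big(\frac{\|\Pi_H(l-l')\|^2}{\sigma^2}+\frac{\|l-l'\|^2}{n^2}\Big)\le1.$$

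Since $l$ is independent of $\omega$, Lemma 2(ii) gives

$$I(l;Y)\le I(l;Y\mid\omega)\le30(k+dh)\log n+o(n). \tag{6.4}$$

Now suppose that $k\log n=o(n)$ and that the first inequality in (2.2) holds. Using $h\le2m$ and (2.1),

$$dh\log n\le2m\log n+\frac{2m\log\Delta\cdot\log n}{\log q}\le4cn. \tag{6.5}$$

So $I(l;Y)\le121cn$ for large $n$. Pinsker's inequality gives $\log2-\mathrm{ent}(1/2-t)\ge2t^2$. Since $2(\eta/2)^2=125c$, Lemma 2(i) shows that every estimator satisfies

$$\mathbb E\,\mathcal M(\hat l(Y),l)\ge1/2-\eta/2. \tag{6.6}$$

*Proof of Theorem 2.* Take $q=n$ and $F$ uniform. This $F$ also has the form in Lemma 1(ii), with $k=0$ and $E=F$. The first inequality in (2.2) holds because $m\log\Delta\le cn$. So (6.3) and (6.6) both apply, and the theorem follows. ∎

*Proof of Theorem 3.* Consider the following test on a matrix $F\in\mathbb Z_q^{dh\times n}$. It generates $(l,Y)$ by (6.2), computes $\hat l(Y)$, and accepts with probability $\mathcal M(\hat l(Y),l)$. This takes time $T+\mathrm{poly}(n)$.

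If $F$ is uniform, the acceptance probability is at most $1/2-\eta+o(1)$, by (6.3).

Suppose instead that $F=BS+E\bmod q$, where $B$ is uniform and the entries of $S$ and $E$ have law $\chi$. All these entries are at most $n^2$ in absolute value with probability $1-o(1)$. By (6.6), the acceptance probability is at least $1/2-\eta/2$.

The advantage is thus at least $\eta/3$. Replace the columns of $F$ by uniform ones, one at a time. One of these $n$ steps changes the acceptance probability by at least $\eta/(3n)$. Given $B$, the other columns can be sampled, so this step yields a distinguisher for $\mathrm{LWE}(k,q)$. It uses $dh\le n$ samples, by (6.5). ∎

*Proof of Corollary 1.* Let $q$ be the least prime that is at least $k^3$ and satisfies the first inequality in (2.2). For large $n$, the three cases give, respectively:

1. $q\le k^{O(1)}$;
2. $\log q\le k^{1-\varepsilon/2}$, where we may assume $\varepsilon<1$;
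3. $\log q\le k^{\gamma+\varepsilon/4}$, where we may assume $\gamma+\varepsilon<1$.

In the third case, also $\exp(n^{1-\gamma-\varepsilon})+\mathrm{poly}(n)\le\exp(k^{1-\gamma-\varepsilon/2})$. If $\mathcal R_\Delta(\hat l)\le1/2-\eta$ for infinitely many $n$, Theorem 3 contradicts the corresponding assumption. ∎

### 6.3. Proofs of the Upper Bounds

We use the following result of Schnorr (1987), combined with the exact algorithm of Micciancio and Voulgaris (2013). For $2\le\beta\le n$, one can find a nonzero vector of an $n$-dimensional rational lattice whose length is within a factor $\beta^{C_1n/\beta}$ of the minimum. The time is $2^{O(\beta)}$ times a polynomial in the input length.

**Lemma 3.** *Let $b\in[n^{-2},n]^n$ and $l\in\{-1,1\}^n$, and let $x$ satisfy $\|x-b\circ l\|\le2\sigma\sqrt n$. Let $V$ be a uniformly random $p$-dimensional subspace containing $x$. Under condition (a) or (b) of Theorem 1, with $\Delta=1/\sigma$, the vector $\pm l$ can be recovered from $(b,V)$ with probability $1-o(1)$, in the time stated there.*

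*Proof.* Let $\Pi$ be the projection onto $V^\perp$. Then $\|\Pi(b\circ l)\|\le2\sigma\sqrt n$.

Suppose $\sigma R\le n^{-6}$, and let $v\in\mathbb Z^n$ satisfy $\|v\|\le R$ and not be a multiple of $l$. Two of the integers $l_iv_i$ differ, so $b\circ v$ is at distance at least $n^{-2}/\sqrt2$ from the line through $b\circ l$. The sine of the angle between $x$ and $b\circ l$ is at most $2\sigma n^2$, and $\|b\circ v\|\le nR$. Hence, for large $n$, the distance $\delta_v$ from $b\circ v$ to the line through $x$ is at least $n^{-2}/2$.

The ratio $\|\Pi(b\circ v)\|^2/\delta_v^2$ has law $\mathrm{Beta}(m/2,(p-1)/2)$. Since $p\ge3$, integrating the density shows that this ratio is at most $t^2$ with probability at most $2(t\sqrt n)^m$. Thus

$$\mathbb P\big(\|\Pi(b\circ v)\|\le s\big)\le2(n^3s)^m. \tag{6.7}$$

(a) Minimize $\|\Pi(b\circ v)\|$ over $v\in\{-1,1\}^n$. Here $\sigma\le n^{-7}$, so we may take $R=\sqrt n$. By (6.7), the failure probability is at most $2^{n+1}(2\sigma n^{7/2})^m=o(1)$.

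(b) By increasing $\sigma$, assume that it is a power of 2 within a factor 2 of the largest value allowed by the condition. Choose a rational matrix $P$ with $\|P-\Pi\,\mathrm{diag}(b)\|\le\sigma$. In the lattice

$$\{(v,\,Pv/\sigma):v\in\mathbb Z^n\},$$

the point given by $l$ has length at most $\sqrt{10n}$. Lattice reduction therefore returns $v\ne0$ with

$$\|v\|\le R:=\beta^{C_1n/\beta}\sqrt{10n},\qquad\|\Pi(b\circ v)\|\le2\sigma R.$$

For $C$ large we have $\sigma R\le n^{-6}$. By (6.7), the probability that any such $v$ fails to be a multiple of $l$ is at most

$$2(3R)^n(2n^3\sigma R)^m\le2(2n^3R)^{2n}\sigma^m=o(1).$$

So the signs of $v$ give $\pm l$. ∎

*Proof of Theorem 1.* After an invertible linear change of coordinates in $\mathbb R^p$, the data matrix is $[\,l+\sigma'z,\;G\,]$. Here $\sigma'\le1/\Delta$, and $z$ and $G$ are independent and standard Gaussian. The change does not alter the column space of $Y$. Apply Lemma 3 to this space, with $b=(1,\dots,1)$, on the event $\|z\|\le2\sqrt n$. ∎

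*Proof of Corollary 2.* For the upper bound, project the data onto a uniformly random subspace of dimension $r+1$. This subspace contains a unit vector $v$ that is uniformly distributed in $\ker L^\top$. We have $v^\top\Sigma v=1$, and $|v^\top\mu|\ge\Delta/p$ with probability $1-o(1)$. So Theorem 1 applies to the projected data.

For the lower bound, generate (6.2) in dimension $r+1$ with $\sigma=1/(n^3\Delta)$. Pad the rows with zeros to length $p$. Add independent $N(0,\sigma^2)$ noise to every coordinate except the $(r+1)$st, and divide by $\sigma$.

For uniform $F$, the result follows (1.1) with $\Sigma=I_p+LL^\top$, where

$$\mu=e_{r+1}/\sigma,\qquad L=\sigma^{-1}(I_r,\;\xi,\;0)^\top.$$

Moreover $\mathrm{dist}(\mu,\mathrm{range}\,L)=\sigma^{-1}(1+\|\xi\|^2)^{-1/2}\ge\Delta$ with probability $1-o(1)$. For lossy $F$, the added noise cannot increase the information. Replacing $\Delta$ by $n^3\Delta$ increases $m\log\Delta$ by at most $3cn$, which does not affect the proof of Corollary 1. ∎

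### 6.4. Proof of Theorem 4

Write $x=Aw$, $y=x+\sigma z$ and $l=\mathrm{sgn}(y)$, so that $y=b\circ l$. With probability $1-o(1)$, we have $b\in[n^{-2},n]^n$.

**Part (a).** Given $(x,y)$, the column space of $A$ is a uniformly random $p$-dimensional subspace containing $x$. Lemma 3 recovers $\pm l$. Least squares applied to $\pm y$ then has error at most $\sigma\|z\|/\sigma_{\min}(A)$. This is at most $n^2\sigma$ with probability $1-o(1)$.

**Part (b).** Take $h=m+1$, and take $k$ and $q$ as in Theorem 3. We build a sampler from $F$, bound the information in the lossy case, and conclude.

*Step 1: the sampler.* Draw $w$ and put $\kappa=\|w\|$. Draw $x\sim N(0,\kappa^2I_n)$, and form $y$, $b$ and $l$. Form $H$ by (6.1) with this $b$, or put $H=g$ if $b\notin[n^{-2},n]^n$. Set

$$V=\mathrm{span}(x)+\ker H.$$

Draw a standard Gaussian $n\times(p-1)$ matrix $G$ conditioned on $\mathrm{span}(x,G)=V$. Explicitly,

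$$G=\frac{x}{\|x\|}\zeta^\top+Q(\Gamma^\top\Gamma)^{1/2}.$$

Here $\zeta\sim N(0,I_{p-1})$, $Q$ is a uniformly random orthonormal basis of $V\cap x^\perp$, and $\Gamma$ is standard Gaussian of size $(n-1)\times(p-1)$.

Let $O$ be a uniformly random orthogonal matrix with first row $w^\top/\kappa$. Output $b$ and $A=[\,x/\kappa,\;G\,]\,O$. Then $Aw=x$.

For uniform $F$, Lemma 1(i) lets us take $H$ standard Gaussian and independent of $(w,x,y)$, at total variation cost $o(1)$. Then $G$ is standard Gaussian and independent of $(w,x,y)$. So $(w,A,b)$ has the law of the phase retrieval model.

*Step 2: information in the lossy case.* Let $F=BS+E\bmod q$ and $\omega=(b,B,S,E,g,U)$. The vector $l$ is uniform and independent of $(\omega,\kappa)$. Therefore

$$I(l;A,b)\le I(l;V\mid\omega,\kappa)+I(l;A\mid V,\omega). \tag{6.8}$$

Given $\omega$, the space $V$ is a function of $\Pi_Hx$. Given $(\omega,\kappa,l)$, the law of $x$ is

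$$N(\theta\,b\circ l,\;\theta\sigma^2I_n),\qquad\theta=\frac{\kappa^2}{\kappa^2+\sigma^2}\le1.$$

Within a class of Lemma 1(ii), the corresponding laws of $\Pi_Hx$ have divergence at most $1/2$. By Lemma 2(ii) and (6.5), the first term of (6.8) is at most $120cn+o(n)$.

For the second term, let $K_{x,V}$ be the conditional law of $A$ given $(x,l,V,\omega)$. By construction it depends only on $(x,V)$, and it is the same kernel as in the true model. Let $R_V$ be the law of a standard Gaussian matrix conditioned to have column space $V$. Then

$$I(l;A\mid V,\omega)\le\mathbb E\,\mathrm{KL}(K_{x,V}\|R_V).$$

By rotation invariance, this divergence depends only on $\|x\|$. The law of $x$ does not depend on $F$, so the expectation may be computed in the true model. There it equals $I(x;A\mid V)$.

We compute this with differential entropies on $V$. Since $\mathbb E\|x\|^2=n$, the entropy of $x$ given $V$ is at most $\frac p2\log(2\pi en/p)$. Given $A$, we have $x\sim N(0,AA^\top/p)$, which has entropy $\frac12\log\det(2\pi eA^\top A/p)$. The determinant of $A^\top A$ is distributed as a product of independent $\chi^2_j$ variables, $j=m+1,\dots,n$, and $\mathbb E\log\chi^2_j\ge\log j-2/j$. Hence

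$$I(x;A\mid V)\le\frac12\sum_{j=m+1}^n\Big(\log\frac nj+\frac2j\Big)\le\frac n2+\log n+1.$$

Thus $I(l;A,b)\le0.513\,n$ for large $n$. Since $\log2-\mathrm{ent}(0.04)>0.525$, Lemma 2(i) shows that every estimator of $l$ has $\mathbb E\mathcal M\ge0.04$ in the lossy case.

*Step 3: conclusion.* Suppose $\mathbb E\rho(\hat w,w)\le10^{-5}$ in the true model, and set $\hat l=\mathrm{sgn}(A\hat w)$. Let $s$ attain the minimum in $\rho$.

If $l_i\ne s\hat l_i$, then $|y_i|\le|y_i-s(A\hat w)_i|$. On the event $\|A\|\le3\sqrt n$, we have

$$\|y-sA\hat w\|_1\le3n\rho(\hat w,w)+\sigma\|z\|_1.$$

Separating the indices with $|y_i|\le0.01$ from the others gives

$$\mathbb E\,\mathcal M(\hat l,l)\le\mathbb P(|y_1|\le0.01)+\frac{3\cdot10^{-5}+\sigma}{0.01}+o(1)\le0.025$$

for large $n$. The test that accepts with probability $\mathcal M(\hat l,l)$ therefore separates uniform $F$ from lossy $F$ with advantage at least $0.01$. The hybrid argument of Theorem 3 and the choice of $q$ in Corollary 1 complete the proof. ∎
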